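\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FDd}{D_{\mathbb{F}}}

\title{Optimal Approximate Fr\'echet Distance Queries for $c$-Packed Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a $c$-packed curve with $n$ vertices in a geodesic metric space. Van der Hoog, Rotenberg and Wong preprocess $P$ in $O(n\log n)$ time. They can then $(1+\eps)$-approximate its discrete Fr\'echet distance to any curve with $m$ vertices in $O(\frac{cm}{\eps}\log n\,(T+\log\frac{cm}{\eps}+\log n))$ time, where $T$ is the cost of one approximate distance computation.

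We reduce the preprocessing time to $O(n)$ and the query time to $O(T\cdot\frac{cm}{\eps})$, which is independent of $n$. This is optimal: a query takes $\Theta(m\min\{n,c/\eps\})$ distance computations in the worst case, even with randomization and unlimited preprocessing.

Under the Orthogonal Vectors Hypothesis, no polynomial improvement is possible even in Euclidean $\R^3$. The Euclidean plane is different, and there we obtain query time $\tilde O(cm/\eps^{5/6})$. Finally, the same hypothesis implies that the $\tilde O(c(n+m)/\sqrt\eps)$ bound for two $c$-packed curves cannot be achieved when only one curve is $c$-packed, for either the discrete or the continuous Fr\'echet distance.
\end{abstract}

\section{Introduction}

The Fr\'echet distance compares two curves by traversing both monotonically while keeping the two current positions as close as possible. For curves $P$ and $Q$ with $n$ and $m$ vertices, the classical algorithms take $O(nm\log (nm))$ time for the continuous variant~\cite{AG} and $O(nm)$ time for the discrete variant~\cite{EM}. Bringmann~\cite{Bri} gave conditional lower bounds that exclude polynomial improvements, even for approximation within a small constant factor.

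\paragraph{Realistic curves.}
A curve is \emph{$c$-packed} if its length inside any ball of radius $r$ is at most $cr$. Driemel, Har-Peled and Wenk~\cite{DHW} introduced this class. They gave a $(1+\eps)$-approximation for two such curves in $\tilde O(c(n+m)/\eps)$ time. Bringmann and K\"unnemann~\cite{BK} reduced this to $\tilde O(c(n+m)/\sqrt\eps)$ in Euclidean space, matching a conditional lower bound in dimension five and above~\cite{Bri}.

The case where only $P$ is $c$-packed was studied in~\cite{HRW,GMW,CHHO}. The best bound for the continuous distance in $\R^d$ is $O(dc\frac{n+m}{\eps}\log\frac{n+m}{\eps})$, due to Conradi, van der Hoog, van der Horst and Ophelders~\cite{CHHO}. It leaves a gap of about $1/\sqrt\eps$ to the lower bound of~\cite{Bri}.

\paragraph{From deciding to computing.}
Most of these algorithms search for the distance using a decision procedure, and so lose a logarithmic factor. Blank, Driemel, Har-Peled and Richter~\cite{BDHR} recently avoided this loss for two $c$-packed curves in $\R^d$. They approximate all distances by a linear-size decomposition of the parameter space into rectangles. Such decompositions were used earlier for dynamic time warping~\cite{AFPY}. The algorithm of~\cite{BDHR} reads both curves in full, and its analysis assumes that both are $c$-packed.

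\paragraph{Data structures.}
For an arbitrary stored curve, known structures give only a constant-factor approximation~\cite{DH} or use space exponential in the query size~\cite{FF}. There are also conditional lower bounds~\cite{GSW,Bla}. Our starting point is the work of van der Hoog, Rotenberg and Wong~\cite{HRW}. They store a $c$-packed curve from any geodesic metric space in linear space, and approximate the discrete Fr\'echet distance from any of its subcurves to an arbitrary query curve. To our knowledge their bound, shown in Table~\ref{tab}, has not been improved.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|l|}
\hline
Domain & Preprocessing & Query time & Reference\\
\hline
Geodesic $\X$ & $O(n\log n)$ & $O(\frac{cm}{\eps}\log n\,(T+\log\frac{cm}{\eps}+\log n))$ & \cite{HRW}\\
Geodesic $\X$ & $O(n)$ & $O(T\cdot m\min\{n,c/\eps\})$ & Thm.~\ref{thm:main}\\
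Geodesic $\X$ & unlimited & $\Omega(m\min\{n,c/\eps\})$ oracle calls & Thm.~\ref{thm:oracle}\\
\hline
Euclidean $\R^2$ & $O(n\log^3 n)$ & $\tilde O(cm/\eps^{5/6})$ & Thm.~\ref{thm:plane}\\
Euclidean $\R^3$ & polynomial & not $O((cm/\eps)^{1-\delta})$, under OVH & Thm.~\ref{thm:ov}\\
\hline
\end{tabular}
\caption{Approximate discrete Fr\'echet distance queries for a $c$-packed curve $P$ and an arbitrary query curve $Q$. The tilde hides factors polylogarithmic in $n$ and $1/\eps$.}
\label{tab}
\end{table}

\paragraph{Contributions.}
We make four contributions.

\emph{(1) All simplifications in linear time.} One pass with a stack encodes a simplification of a curve for every error bound (Section~\ref{sec:simp}). This serves the same purpose as the universal vertex permutation of~\cite{DH}. As in~\cite{HRW}, we simplify $P$ by arc length, so preprocessing needs no distance oracle.

\emph{(2) An optimal data structure.} We use a rectangle decomposition in the spirit of~\cite{AFPY,BDHR}. Since $Q$ is arbitrary, the full decomposition may be too large. We show that its part above the scale of the unknown Fr\'echet distance has size $O(cm)$, and we find that part by selection in a heap (Section~\ref{sec:const}). This yields a constant-factor estimate, after which one dynamic program answers the query (Section~\ref{sec:value}).

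\emph{(3) Faster queries in the plane.} In the Euclidean plane we save a polynomial factor in $1/\eps$ (Section~\ref{sec:plane}).

\emph{(4) Lower bounds.} We show that (2) is optimal and that, conditionally, (3) does not extend to $\R^3$. We also close the gap left by~\cite{CHHO} for algorithms whose dependence on $d$ is polynomial (Section~\ref{sec:lower}).

We do not determine the best exponent of $1/\eps$ in the plane, or for the continuous distance in fixed dimension. We also do not consider the updates to $P$ that are supported in~\cite{HRW}.

\section{Preliminaries}

Let $(\X,d)$ be a geodesic metric space. A curve $P=(p_1,\dots,p_n)$ joins consecutive vertices by shortest paths, whose lengths are part of the input. We write $P[i,j]=(p_i,\dots,p_j)$, and $\lambda_x$ for the length of $P[1,x]$. Throughout, $P$ is $c$-packed with $c\ge1$, where length is counted with multiplicity. The curve $Q=(q_1,\dots,q_m)$ is arbitrary. We work on a real RAM and never round a real number.

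\paragraph{Distance oracles.}
For a query with $0<\eps<1$ we use the same oracle as~\cite{HRW}. In time $T=T_{\eps/6}\ge1$ it returns a \emph{perceived} distance $d^\circ(a,b)\in[(1-\frac\eps6)d(a,b),(1+\frac\eps6)d(a,b)]$. In particular, $\frac56d\le d^\circ\le\frac76d$.

\paragraph{Fr\'echet distances and queries.}
The \emph{cell} $(x,y)\in[n]\times[m]$ lies in column $x$ and row $y$, and its distance is $d(p_x,q_y)$. A \emph{step} leads from $(x,y)$ to $(x+1,y)$, $(x,y+1)$ or $(x+1,y+1)$. A \emph{walk} is a sequence of cells joined by steps. The discrete Fr\'echet distance $\FDd(P,Q)$ is the minimum, over walks from $(1,1)$ to $(n,m)$, of the largest distance on the walk. It satisfies the triangle inequality~\cite{EM}.

A \emph{value query} $(Q,\eps,i,j)$ asks for a number in $[(1-\eps)D,(1+\eps)D]$, where
\[
D=\FDd(P[i,j],Q).
\]
The continuous Fr\'echet distance appears only in lower bounds. It is the infimum, over continuous monotone joint traversals of the two curves, of the \emph{width} of the traversal, that is, the largest distance between simultaneous positions.

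\paragraph{Tools.}
We use two standard results.
\begin{itemize}
\item \emph{Range maxima}~\cite{BF}. After linear preprocessing of an array, the position of a maximum in any subarray can be found in constant time.
\item \emph{Heap selection}~\cite{Fre}. Suppose a binary tree is accessed through its root and child pointers, and no child has a larger key than its parent. Then the $N$th largest key can be found with $O(N)$ time and accesses, regardless of the size of the tree. Our keys are nonnegative, and we pad finite trees with nodes of key $0$.
\end{itemize}

\paragraph{Orthogonal vectors.}
Given sets $U,V\subseteq\{0,1\}^w$ of size $N$, the task is to decide whether $u\cdot v=0$ for some $u\in U$ and $v\in V$. The Orthogonal Vectors Hypothesis (OVH) states that there is no $\delta>0$ for which this takes $N^{2-\delta}w^{O(1)}$ time. This form is implied by the version with $w=O(\log N)$.

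\subsection{Results}

\begin{theorem}\label{thm:main}
A $c$-packed curve with $n$ vertices in a geodesic metric space can be preprocessed in $O(n)$ time and space, without oracle calls, so that any value query $(Q,\eps,i,j)$ is answered in
\[
O\Big(T_{\eps/6}\cdot m\cdot\min\Big\{n,\frac c\eps\Big\}\Big)\text{ time.}
\]
The bounds are deterministic and worst-case, and $c$ need not be known.
\end{theorem}

In the \emph{oracle model}, an algorithm knows $\X$ and $P$. It learns about $Q$ only by asking for distances between vertices of $P$ and $Q$, or between two vertices of $Q$. Theorem~\ref{thm:main} and the structure of~\cite{HRW} both work in this model.

\begin{theorem}\label{thm:oracle}
For all $n,m\ge3$, $c\ge2$ and $0<\eps\le\frac14$, there are a geodesic metric space and a $c$-packed curve with $n$ vertices for which the following holds. Every algorithm in the oracle model that answers each value query correctly with probability at least $\frac23$ makes $\Omega(m\min\{n,c/\eps\})$ oracle calls in expectation on some query with $m$ vertices. This holds with an exact oracle and unlimited preprocessing.
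\end{theorem}

\begin{theorem}\label{thm:plane}
A $c$-packed curve with $n$ vertices in the Euclidean plane can be preprocessed in $O(n\log^3n)$ time and $O(n\log^2n)$ space, so that any value query is answered in $\tilde O(cm/\eps^{5/6})$ time.
\end{theorem}

\begin{theorem}\label{thm:ov}
There is a constant $c_0$ such that the following holds for all fixed $\beta\ge0$ and $\beta',\delta>0$. Consider Euclidean instances with $c=c_0m^\beta$, $\eps=m^{-\beta'}$ and $n=O(c/\eps)$. Under OVH, no data structure with preprocessing time polynomial in $m$ and the dimension $d$ answers value queries in time
\begin{enumerate}
\item[(a)] $O((cm/\eps)^{1-\delta})$ for the discrete distance in $\R^3$,
\item[(b)] $O((cm/\eps^{2/3})^{1-\delta})$ for the continuous distance in $\R^4$, or
\item[(c)] $d^{O(1)}(cm/\eps)^{1-\delta}$ for the continuous distance in $\R^d$.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:cont} shows in addition that, under OVH, the restriction to the discrete distance in Theorem~\ref{thm:main} is necessary.

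\subsection{Corollaries}

Inserting standard oracles into Theorem~\ref{thm:main} gives the following bounds.

\begin{corollary}
In $\R^d$ under $L_1$, $L_2$ or $L_\infty$, value queries take $O(dcm/\eps)$ time. Hence the discrete Fr\'echet distance between a $c$-packed curve and an arbitrary curve can be $(1+\eps)$-approximated from scratch in $O(d(n+cm/\eps))$ time. In a simple polygon with $N$ vertices, equipped with the oracle of~\cite{GH}, value queries take $O(\frac{cm}{\eps}\log N)$ time.
\end{corollary}

For $\beta+\beta'\le1$, the instances of Theorem~\ref{thm:ov} have $n=O(m)$. This gives a consequence for algorithms without preprocessing.

\begin{corollary}
Assume OVH, and let only one curve be $c$-packed. The running time of~\cite{CHHO} is optimal up to subpolynomial factors among algorithms with polynomial dependence on $d$. Time $\tilde O(c(n+m)/\sqrt\eps)$ is impossible for the discrete distance in $\R^3$ and for the continuous distance in $\R^4$.
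\end{corollary}

\section{Simplification at all scales and a data structure}\label{sec:simp}

We use packedness through the following standard argument (compare~\cite{DHW,HRW}).

\begin{lemma}\label{lem:pack}
Consider a subsequence of the vertices of $P$ whose consecutive members are at least $s>0$ apart, either along $P$ or in $\X$. Any ball of radius $r$ contains $O(c(1+r/s))$ of its members.
\end{lemma}
\begin{proof}
Length along $P$ is at least distance in $\X$. So every member except the last starts an arc of $P$ of length $s$, and these arcs do not overlap. The arcs that start in the ball lie in the concentric ball of radius $r+s$. There are at most $c(r+s)/s$ of them.
\end{proof}

\begin{definition}\label{def:scales}
Let $\gamma$ be a pseudometric on $[k]$, accessed through estimates $\gamma^\circ\in[\frac56\gamma,\frac76\gamma]$. We assign a \emph{scale} $h(x)$ to each index. Set $h(1)=\infty$ and push $1$ onto a stack. Then, for $x=2,\dots,k$:
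\begin{enumerate}
\item While the top index $t$ satisfies $\gamma^\circ(t,x)>h(t)/2$, pop it.
\item Let $t$ be the remaining top index. Let $h(x)$ be the maximum of the last estimate $\gamma^\circ(t,x)$ and the scales of the indices just popped. Push $x$.
\end{enumerate}
For $s>0$, an \emph{$s$-survivor} is an index with $h(x)\ge s$. For an interval $I\subseteq[k]$, let $\sigma(I)$ be the largest scale in $I\setminus\{\min I\}$, with $\sigma(I)=0$ if $|I|=1$.
\end{definition}

\begin{lemma}\label{lem:scales}
The scales are computed with $O(k)$ operations and estimates. For every $s>0$:
\begin{enumerate}
\item[(i)] If $t$ is the last $s$-survivor with $t\le x$, then $\gamma(t,x)\le\frac{12}5s$. If the estimates are exact, then $\gamma(t,x)\le2s$.
\item[(ii)] Consecutive $s$-survivors are at distance at least $\frac37s$.
\end{enumerate}
Moreover, every interval $I$ has diameter at most $5\sigma(I)$.
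\end{lemma}
\begin{proof}
Each index is popped at most once, which gives the running time. By induction, whenever $x$ lies directly on $t$ in the stack,
\begin{equation}\label{eq:stack}
\gamma^\circ(t,x)\le h(x)\le h(t)/2.
\end{equation}
Let $t$ be an $s$-survivor and let $x>t$, with no $s$-survivor strictly between them. An index that pops $t$ becomes an $s$-survivor. So $t$ is still on the stack when we begin to process $x$.

Suppose $x$ is not an $s$-survivor. After $x$ is pushed, the entries above $t$ have scales less than $s,s/2,s/4,\dots$ in this order. By~\eqref{eq:stack}, the estimates along the stack from $t$ to $x$ sum to less than $2s$. The triangle inequality gives (i).

Suppose $x$ is an $s$-survivor. If $x$ pops $t$, then $\gamma^\circ(t,x)>s/2$. Otherwise the entry under $x$ has scale at least $2s$, so it is $t$. All popped indices then have scale less than $s$, so $\gamma^\circ(t,x)=h(x)\ge s$. In both cases $\gamma(t,x)\ge\frac67\cdot\frac s2$, which is (ii).

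Finally, if $s>\sigma(I)$, then all members of $I$ have the same last $s$-survivor. By (i), the diameter of $I$ is at most $\frac{24}5s$. Now let $s$ decrease to $\sigma(I)$.
\end{proof}

\begin{definition}\label{def:ds}
Our data structure stores the values $\lambda_x$, the scales $h$ for the exact pseudometric $\gamma(x,x')=|\lambda_x-\lambda_{x'}|$, and a range-maximum structure on $h$.
\end{definition}

This takes $O(n)$ time and space. Fix a query $(Q,\eps,i,j)$. For $\mu\ge0$, let $P^\mu$ consist of $p_i$ followed by all $p_x$ with $i<x\le j$ and $h(x)>\mu$.

\begin{lemma}\label{lem:simp}
The simplifications $P^\mu$ have the following properties.
\begin{enumerate}
\item[(a)] $P^\mu$ can be listed in $O(|P^\mu|)$ time, and $|\FDd(P^\mu,Q)-D|\le2\mu$.
\item[(b)] For $\mu>0$, a ball of radius $r$ contains $O(c(1+r/\mu))$ vertices of $P^\mu$.
\item[(c)] If $\kappa\ge1$ and $\mu\ge D/\kappa$, then $|P^\mu|=O(\kappa cm)$.
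\item[(d)] Given $N\ge1$, the least $\mu\ge0$ with $|P^\mu|\le N$ can be found in $O(N)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the Cartesian tree of $h(i+1),\dots,h(j)$. Its root is a maximum, and its subtrees are defined recursively on the two sides of the root. Range-maximum queries give access to children in constant time. An in-order traversal that stops at keys at most $\mu$ lists $P^\mu$. The value in (d) is the $N$th largest key, which heap selection finds.

The indices with $h(x)>\mu$ are the $s$-survivors for all $s$ slightly larger than $\mu$. Match each vertex of $P[i,j]$ to the last vertex of $P^\mu$ at or before it. Lemma~\ref{lem:scales}(i) gives $\FDd(P^\mu,P[i,j])\le2\mu$, and (a) follows. Lemmas~\ref{lem:scales}(ii) and~\ref{lem:pack}, applied to the vertices other than $p_i$, give (b).

The $m$ balls of radius $D$ around the vertices of $Q$ contain all vertices of $P[i,j]$. So (b) implies (c) for $\mu>0$. If $\mu=D=0$, use that $P^0=P^{\mu'}$ for all small $\mu'>0$.
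\end{proof}

\section{A constant-factor estimate by heap selection}\label{sec:const}

Let $A=(a_1,\dots,a_k)$ be any subsequence of the vertices of $P$, and let $\Delta=\FDd(A,Q)$. At query time we apply Definition~\ref{def:scales} to both $A$ and $Q$, now with the metric $d$ and the estimates $d^\circ$. Call the resulting scales $f$ and $g$, and build range-maximum structures on them. This takes $O(T(k+m))$ time. It matters that $g$ is based on distance and not on arc length, because $Q$ may travel very far inside a small ball.

\subsection{Counting close cells}

The scale of a cell $(x,y)$ is $s=\min\{f(x),g(y)\}$. The cell is \emph{close} if $0<s<\infty$ and $d(a_x,q_y)\le30s$.

\begin{lemma}\label{lem:close}
There are $O(cm)$ close cells of scale at least $\Delta/200$.
\end{lemma}
\begin{proof}
We distinguish three kinds of such cells $(x,y)$, according to their scale $s$.

\emph{Case $s<12\Delta$.} Here $\Delta>0$, the index $x$ is a $(\Delta/200)$-survivor of $A$, and $d(a_x,q_y)\le360\Delta$. By Lemmas~\ref{lem:scales}(ii) and~\ref{lem:pack}, each row has $O(c)$ such cells.

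\emph{Case $s\ge12\Delta$ and $s=g(y)$.} Now $x$ is a $g(y)$-survivor of $A$ and $d(a_x,q_y)\le30g(y)$. Again each row has $O(c)$ such cells.

\emph{Case $s\ge12\Delta$ and $s=f(x)$.} Fix an optimal walk for $A$ and $Q$. We first show that at most $m$ columns contain such a cell. Let $s_0>0$ be the smallest scale that occurs in this case. Map each column to the first row in which the walk visits it. This map is nondecreasing. Consecutive $s_0$-survivors of $A$ are at distance at least $\frac37s_0>2\Delta$, so they are mapped to different rows. Hence $A$ has at most $m$ such survivors.

Now fix one of these columns $x$, and let $s=f(x)$. Map each row $y$ to the first column $\pi(y)$ in which the walk visits it. This map is also nondecreasing. Consecutive $s$-survivors $y,y'$ of $Q$ satisfy
\[
d(a_{\pi(y)},a_{\pi(y')})\ge\tfrac37s-2\Delta\ge s/4.
\]
If $(x,y)$ belongs to this case, then $y$ is an $s$-survivor and $d(a_x,a_{\pi(y)})\le31s$. By Lemma~\ref{lem:pack}, there are $O(c)$ such $y$.
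\end{proof}

\subsection{The refinement tree}

We define a binary tree of rectangles with root $[k]\times[m]$. A node $R=I\times J$ has scale and weight
\[
\sigma(R)=\max\{\sigma(I),\sigma(J)\},\qquad \omega(R)=d^\circ(a_{\min I},q_{\min J}),
\]
where $\sigma(I)$ refers to $f$ and $\sigma(J)$ refers to $g$. We call $R$ \emph{coarse} if $\omega(R)<20\sigma(R)$. A coarse node is split by cutting $I$ or $J$ just before an index that attains $\sigma(R)$. The child containing that index is the \emph{second} child. All other nodes are leaves.

The \emph{key} of a node is $\sigma(R)$ if it is coarse, and $0$ otherwise. No child has a larger key than its parent. We generate nodes on demand, in $O(T)$ time each, and keep them once generated.

\begin{lemma}\label{lem:coarse}
There are $O(cm)$ coarse nodes of scale at least $\Delta/200$.
\end{lemma}
\begin{proof}
Map a coarse node $R=I\times J$ to the lower left cell $(x,y)$ of its second child. The nodes with a given lower left cell form a chain in which all but the topmost are first children. So the map is injective.

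One of $x,y$ is the index at which $R$ is cut, and has scale $\sigma(R)$. The other is $\min I$ or $\min J$. That index is $1$ or is the index at which an ancestor was cut, so its scale is at least $\sigma(R)$. Thus $(x,y)$ has scale $\sigma(R)$. By Lemma~\ref{lem:scales}, $d(a_x,q_y)\le\frac65\omega(R)+5\sigma(R)<30\sigma(R)$. So the cell is close, and Lemma~\ref{lem:close} applies.
\end{proof}

\begin{lemma}\label{lem:budget}
Given $N\ge\max\{k,m\}$, we can compute in $O(TN)$ time the $N$th largest key $\tau$ and a value $W\ge0$ with
\[
W\le\max\{3\Delta,20\tau\}\qquad\text{and}\qquad\Delta\le2\max\{W,20\tau\}.
\]
\end{lemma}
\begin{proof}
Find $\tau$ by heap selection, and split exactly the nodes with key larger than $\tau$. There are fewer than $N$ of them. We obtain a partition of $[k]\times[m]$ into at most $N$ rectangles, which we call \emph{pieces}. Draw an arc from one piece to another if some step leads from a cell of the first to a cell of the second. Consider the directed paths from the piece containing $(1,1)$ to the piece containing $(k,m)$. Let $W$ be the minimum, over these paths, of the largest weight on the path.

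\emph{Running time.} Proceed bottom-up. For each of the four sides of a node, maintain a sorted linked list of the pieces touching that side. Every arc between two siblings leads from the first child to the second. At a cut between columns, two pieces facing each other with row intervals $J$ and $J'$ are joined exactly if $J\cup(J+1)$ meets $J'$. Cuts between rows are symmetric. So one merge of the two facing lists finds these arcs, in time linear in the lengths of the lists.

We then discard the two lists, and form the lists of the parent by $O(1)$ concatenations. Each side of each piece is discarded at most once, so the total time is $O(N)$. The left-to-right order of the pieces in the tree is a topological order, and one pass in this order computes $W$.

\emph{First inequality.} A coarse piece has $\omega(R)<20\sigma(R)\le20\tau$. In any other piece, every cell has distance at least $\frac67\omega(R)-10\sigma(R)\ge\omega(R)/3$. The pieces met by an optimal walk therefore form a path with weights at most $\max\{3\Delta,20\tau\}$.

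\emph{Second inequality.} A directed path of pieces need not contain a walk, so we enlarge its pieces. Let $s=\max\{W/20,\tau\}$. Every piece on a path attaining $W$ has scale at most $s$. Cut $[k]$ and $[m]$ just before every index of scale larger than $s$. This gives a grid of \emph{boxes}, and each piece of the path lies within one box. By Lemma~\ref{lem:scales}, every cell of such a box has distance at most $\frac65W+10s\le2\max\{W,20\tau\}$.

Consecutive pieces of the path lie in the same box, or in boxes that are one step apart in the grid of boxes. From the lower left cell of a box, a walk can stay inside that box until it steps to the lower left cell of the next. So the boxes contain a walk from $(1,1)$ to $(k,m)$.
\end{proof}

\subsection{Choosing the budget}

\begin{lemma}\label{lem:estimate}
Using the structure of Definition~\ref{def:ds}, we can compute a value $W$ with $W/6\le D\le3W$ in $O(Tcm)$ time, without knowing $c$.
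\end{lemma}
\begin{proof}
For $N=m,2m,4m,\dots$, do the following.
\begin{enumerate}
\item Find the least $\mu\ge0$ with $|P^\mu|\le N$, and list $A=P^\mu$.
\item Compute $\tau$ and $W$ for $A$ and $Q$ by Lemma~\ref{lem:budget}.
\item If $W\ge21\tau$ and $W\ge12\mu$, return $W$.
\end{enumerate}

\emph{Correctness.} If $W\ge21\tau$, then Lemma~\ref{lem:budget} gives $W/3\le\Delta\le2W$. If also $W\ge12\mu$, then $|D-\Delta|\le2\mu\le W/6$.

\emph{Running time.} A round takes $O(TN)$ time. Suppose $N\ge Ccm$ for a sufficiently large constant $C$. Then $\mu\le D/100$ by Lemma~\ref{lem:simp}(c), and $\tau\le\Delta/200$ by Lemma~\ref{lem:coarse}. These bounds also hold when $D=0$ or $\Delta=0$. The second inequality of Lemma~\ref{lem:budget} now gives $W\ge\Delta/2\ge100\tau$. Since $\Delta\ge D-2\mu\ge98\mu$, we also have $W\ge49\mu$. So the algorithm stops in this round, and the total time is $O(Tcm)$.
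\end{proof}

\section{Approximate discrete Fr\'echet distance}\label{sec:value}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the structure of Definition~\ref{def:ds}. Compute $W$ by Lemma~\ref{lem:estimate}, and return $0$ if $W=0$. Otherwise let $\mu=\eps W/24$ and $B=P^\mu$. Then $\eps D/72\le\mu\le\eps D/4$. By Lemma~\ref{lem:simp}, we can list $B$ in $O(\min\{n,cm/\eps\})$ time, and
\begin{equation}\label{eq:B}
(1-\tfrac\eps2)D\le\FDd(B,Q)\le(1+\tfrac\eps2)D.
\end{equation}
Let $b_x$ be the $x$th vertex of $B$. We apply the recurrence of~\cite{EM} to perceived distances. That is, $F(1,1)=d^\circ(b_1,q_1)$, entries outside the table are $\infty$, and otherwise
\[
F(x,y)=\max\big\{d^\circ(b_x,q_y),\ \min\{F(x-1,y),F(x,y-1),F(x-1,y-1)\}\big\}.
\]
We return $F(|B|,m)$.

\emph{Correctness.} The returned value lies between $(1-\frac\eps6)\FDd(B,Q)$ and $(1+\frac\eps6)\FDd(B,Q)$. By~\eqref{eq:B}, it lies in $[(1-\eps)D,(1+\eps)D]$. In particular, it is at most $6W$.

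\emph{Running time.} We store only the entries that are at most $6W$, as one sorted list per row, and treat all others as $\infty$. This changes no stored entry. A stored cell has true distance at most $8W$. By Lemma~\ref{lem:simp}(b), a row has $O(\min\{n,c/\eps\})$ stored cells.

Apart from $(1,1)$, we need to evaluate only the cells that are one step from a stored cell. A left-to-right scan along the list of the previous row does this in $O(T)$ time per evaluated cell. The table therefore costs $O(Tm\min\{n,c/\eps\})$ time.

Finally, a shortest path has length at most $2r$ inside a ball of radius $r$, so $P$ is also $2n$-packed. Lemma~\ref{lem:estimate} thus takes $O(Tm\min\{n,c\})$ time.
\end{proof}

\section{Faster queries in the Euclidean plane}\label{sec:plane}

We now prove Theorem~\ref{thm:plane}. Two circles cross at most twice. So along most short pieces of $P$, the disks around a few consecutive vertices of $Q$ contain nested sets of vertices. Such pieces can be processed with the following result.

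\begin{lemma}[Bringmann and K\"unnemann {\cite[Section 4]{BK}}]\label{lem:BK}
Let $t\colon[a]\to\{0,\dots,b\}$ and $r\colon[b]\to[b]$. Call $(x,y)\in[a]\times[b]$ free if $r(y)\le t(x)$. Given a set of free cells in the first row and first column, one can find in $O((a+b)\log(b+1))$ time all cells of the last row and last column that can be reached from them by walks of free cells.
\end{lemma}

In the terms of~\cite{BK}, this is the discrete free-space problem for the one-dimensional separated curves $(b+1-t(x))_x$ and $(-r(y))_y$ with threshold $b+1$.

\paragraph{The data structure.}
To Definition~\ref{def:ds} we add a two-level range tree on the pairs $(x,h(x))$. For each canonical subset we store the nearest-point and farthest-point Voronoi diagrams of its vertices, with point location~\cite{BCKO}. This takes $O(n\log^2n)$ space and $O(n\log^3n)$ time.

A \emph{disk query} specifies $\mu$, an index range and a disk. It asks for the first (or last) vertex of $P^\mu$ in the range that lies inside (or outside) the disk. Binary search over the range answers it in $O(\log^4n)$ time. We name the columns of $P^\mu$ by their indices in $P$. We can then find the column preceding or following any index in $\tilde O(1)$ time, without listing $P^\mu$.

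\paragraph{Reduction to a decision problem.}
Take $W>0$, $\mu$ and $B$ as in Section~\ref{sec:value}, but do not list $B$. By~\eqref{eq:B}, $\FDd(B,Q)$ lies in $[W/12,5W]$, and it suffices to find it up to an additive error of $\eps W/12$. Bisection does this with $O(\log(2/\eps))$ tests of the form $\FDd(B,Q)\le\rho$.

Consider one test, and rescale so that $\rho=1$. Then $\mu=\Theta(\eps)$. A cell is \emph{free} if its distance is at most $1$. It is \emph{reachable} if a walk of free cells leads to it from the initial cell.

\paragraph{Slabs and strips.}
Let $k=\lceil\eps^{-1/6}\rceil$. The rows $k+1,2k+1,\dots$ that are smaller than $m$ are called \emph{shared}. There are at most $m/k$ of them. They divide the matrix into \emph{slabs} of at most $k+1$ rows, and each belongs to two slabs.

We process the slabs in order. The \emph{sources} of a slab are the reachable cells of its first row. In the first slab we instead use only the initial cell, if it is free. From the sources we compute the reachable cells of the last row. In the last slab we only decide whether the final cell is reachable.

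Fix a slab with $b$ rows. For a point $p$ and distinct points $z,z'$, let $\varphi(p;z,z')$ be the larger of $\big|\|p-z\|-1\big|$ and the distance from $p$ to the bisector of $z$ and $z'$. Given a column $x$ with vertex $p$, sort the slab's vertices of $Q$ by increasing distance from $p$ as $z_1,\dots,z_b$. Set
\[
\varphi(p)=\min\big(\{1\}\cup\{\varphi(p;z_u,z_{u+1}): u<b,\ z_u\ne z_{u+1}\}\big).
\]
The \emph{strip} starting at $x$ consists of $x$ and all later columns $x'$ of $B$ with $\lambda_{x'}-\lambda_x<\varphi(p)$. Its extent can be found in $\tilde O(b)$ time.

\begin{lemma}\label{lem:nested}
Every column $x'$ of the strip has a \emph{level} $t(x')\in\{0,\dots,b\}$ such that its free cells in the slab are exactly those of $z_1,\dots,z_{t(x')}$.
\end{lemma}
\begin{proof}
This is clear for $x'=x$. Suppose a later vertex $p'$ of the strip has $\|p'-z_{u+1}\|\le1<\|p'-z_u\|$, and let $e=\|p-p'\|<\varphi(p)$. The segment $pp'$ meets the bisector of $z_u$ and $z_{u+1}$. Also $1-e<\|p-z_u\|\le\|p-z_{u+1}\|\le1+e$. Hence $\varphi(p)\le e$, a contradiction.
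\end{proof}

We sweep the slab from left to right, starting a strip at the first source. After finishing a strip, we compute the reachable cells of the next column directly, in $\tilde O(b)$ time. If there are any, we start a new strip there. Otherwise we jump to the next source, compute the reachable cells of its column, and start a strip there. If no source remains, we stop.

\begin{lemma}\label{lem:strips}
The sweep creates $O(cb^2/\sqrt\eps)$ strips.
\end{lemma}
\begin{proof}
Ignore the first strip. If a strip starts at $p$, then the next one starts at least $\max\{\varphi(p),\frac37\mu\}$ further along $P$. Each starting vertex is within distance $1$ of one of the slab's $b$ vertices. By Lemma~\ref{lem:pack}, $O(cb)$ of them have $\varphi(p)=1$.

Group the others into classes with $L\le\max\{\varphi(p),\mu\}<2L$, for $L=\mu,2\mu,\dots$ up to $O(1)$. The vertices of a class are $\Omega(L)$ apart along $P$. Each satisfies $\varphi(p;z,z')<2L$ for one of at most $b^2$ pairs $(z,z')$.

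Fix a pair, and choose coordinates in which it is $(\pm t,0)$ and $p=(X,Y)$. Then $|X|\le2L$ and $|\sqrt{t^2+Y^2}-1|\le4L$. So $Y^2$ lies in a fixed interval of length $O(L)$, and $|Y|$ lies in a fixed interval of length $O(\sqrt L)$. These points $p$ are therefore covered by $O(1/\sqrt L)$ disks of radius $O(L)$. By Lemma~\ref{lem:pack}, the class has $O(cb^2/\sqrt L)$ members. Summing over $L$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:compress}
In $\tilde O(b)$ time we can select $O(b)$ columns of a strip, including the first and last, so that deleting the others does not change which cells of the first and last column are joined by free walks.
\end{lemma}
\begin{proof}
A column is a \emph{record} if its level exceeds that of all earlier columns of the strip, or that of all later ones. There are at most $2(b+1)$ records. A column in the gap between two consecutive records has level at most that of both. We keep all records, and one column of minimum level from each nonempty gap.

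By Lemma~\ref{lem:nested}, the next record after one of level $t<b$, scanning from either end, is found by a disk query around $z_{t+1}$. A minimum in a gap is found by binary search for the least $u$ such that some vertex of the gap lies outside the unit disk around $z_u$. If there is no such $u$, any column of the gap will do.

Let $x<x'$ be consecutive records with a nonempty gap. Consider a free walk from $(x,y)$ to $(x',y')$, either before or after the deletion. It visits the kept column of the gap in some row $y^*$, and this row is free from $x$ to $x'$. Each row from $y$ to $y^*$ has a free cell in column $x$ or in the gap, so it is free in column $x$. Likewise, the rows from $y^*$ to $y'$ are free in column $x'$. So the walk that goes up to row $y^*$, across to $x'$ and up to row $y'$ is free in both matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
It remains to process a strip with starting vertex $p$. All vertices of the strip are within distance $1$ of $p$.

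Suppose $p$ is within distance $2$ of $q_y$, for a shared row $y$ of the slab. We list all columns of the strip, find their levels by binary search, and apply Lemma~\ref{lem:BK}. All listed vertices are within distance $3$ of $q_y$. By Lemma~\ref{lem:simp}(b), we list $O(c/\eps)$ columns per shared row in total.

Otherwise the strip has no free cell in a shared row. It then has no source outside its first column, and only its last column matters for the output. We apply Lemma~\ref{lem:compress} and then Lemma~\ref{lem:BK}, in $\tilde O(b)$ time.

By Lemma~\ref{lem:strips}, a slab costs $\tilde O(cb^3/\sqrt\eps)$, plus $\tilde O(c/\eps)$ for each of its shared rows. Since $b\le k+1$ and the values $b$ sum to at most $2m$, one test takes time
\[
\tilde O\Big(\frac{cmk^2}{\sqrt\eps}+\frac{cm}{k\eps}\Big)=\tilde O\Big(\frac{cm}{\eps^{5/6}}\Big).\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

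All queries in this section concern the whole curve $P$.

\subsection{The oracle model}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $\eta=4\eps\le1$ and $k=\min\{n,1+\lfloor c/\eta\rfloor\}\ge3$. The space $\X$ is the following metric graph. It contains a path $p_1,\dots,p_k$ with edges of length $\eta$. For each $y\in[m]$ and $v\in\{0,1\}^k$, it contains a vertex $q_{y,v}$ joined to every $p_x$ by an edge of length $1+\eta v_x$. Then $d(p_x,q_{y,v})=1+\eta v_x$. Let $P$ be the path, with $p_k$ repeated to obtain $n$ vertices.

Any route that leaves $P$ and returns elsewhere has length at least $2$. So a ball of radius $r<1$ contains length at most $2r\le cr$ of $P$. For $r\ge1$, the whole length of $P$ is $(k-1)\eta\le cr$. Hence $P$ is $c$-packed.

Take a $0/1$ matrix with rows $v^1,\dots,v^m\in\{0,1\}^k$ whose first and last columns are zero. It defines the query $(q_{1,v^1},\dots,q_{m,v^m})$. Distinct vertices of this query are at distance $2$, so an oracle call reveals at most one entry of the matrix. We have $D=1$ if a walk of zeroes joins $(1,1)$ to $(k,m)$, and $D=1+\eta$ otherwise. A correct answer separates these cases, because $1+\eps<(1-\eps)(1+4\eps)$.

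Let $M$ be the matrix with ones in exactly the following positions:
\begin{itemize}
\item column $k-1$ of the rows $y\equiv1\pmod3$;
\item columns $2,\dots,k-1$ of the rows $y\equiv2\pmod3$;
\item column $2$ of the rows $y\equiv0\pmod3$.
\end{itemize}
Consider column $1$ together with the cells $(x,y)$ with $y\equiv1$ and $x\le k-2$. No step leads from this set to a zero outside it, so $M$ gives $D=1+\eta$.

Now change one entry $(x,y)$ with $y\equiv2$, $y<m$ and $2\le x\le k-1$ to zero. A walk of zeroes can then go up column $1$, along row $y-1$ to column $x-1$, diagonally to $(x+1,y+1)$, along that row, and up column $k$. So $D=1$.

With the same random choices, the algorithm behaves identically on the two matrices unless it reads entry $(x,y)$. On $M$ it must therefore read this entry with probability at least $\frac13$. There are $(k-2)\lfloor m/3\rfloor=\Omega(m\min\{n,c/\eps\})$ such entries.
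\end{proof}

\subsection{Euclidean space}

We prove Theorem~\ref{thm:ov}. The gadgets below are adapted from Bringmann~\cite{Bri}. The idea of spreading a hard instance over nearly equidistant sets appears in~\cite{Bri,CHUR}. Here $Q$ need not be spread at all, so $P$ can use a whole circle around it. Write $e(\theta)=(\cos\theta,\sin\theta)$.

\begin{lemma}\label{lem:wind}
Let $0<\theta\le1$, and fix a unit circle in $\R^d$ parametrized by $e$. If the $x$th vertex of an $n$-vertex curve is within $O(\theta)$ of $e(x\theta)$ for every $x$, then the curve is $O(1+n\theta)$-packed.
\end{lemma}
\begin{proof}
The curve makes $O(1+n\theta)$ turns around the circle. In each turn, $O(1+r/\theta)$ edges meet a given ball of radius $r$. Each of them contributes length $O(\min\{r,\theta\})$. So each turn contributes $O(r)$.
\end{proof}

For $c\ge c_0$ we may thus use $n=\Theta(c/\theta)$ vertices, and add a constant number of arbitrary edges.

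\paragraph{The reduction.}
Let $K=c/\eps$ in parts (a) and (c), and $K=c/\eps^{2/3}$ in part (b). We will encode a set $U'$ of $\Theta(K/w)$ vectors as a $c$-packed curve $P$, and a set $V'$ of $\Theta(m/w)$ vectors as a curve $Q$ with $m$ vertices. One value query will decide whether $U'\times V'$ contains an orthogonal pair.

This suffices, by the usual splitting argument (see~\cite{GSW,Bla}). Given $U$ and $V$, let $m=\lceil N^\zeta\rceil$. Choose the constant $\zeta>0$ so small that $K\le N$ and preprocessing one curve takes $\sqrt N\,w^{O(1)}$ time. We may assume that $w$ is even. We may also assume that $w$ is below any fixed positive power of $m$, since otherwise brute force takes $Nw^{O(1)}$ time.

Split $U$ and $V$ into groups of the sizes above, preprocess each group of $U$, and query all pairs of groups. The total time is
\[
\Big(N^{3/2}+\frac{N^2}{Km}(Km)^{1-\delta}\Big)w^{O(1)},
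\]
which contradicts OVH. All gaps below are at least $m^{-O(1)}$, so coordinates can be rounded to $O(\log N)$ bits.

\paragraph{Labels and tests.}
A \emph{label} is a pair $(l^+,l^-)\in\{0,\dots,4\}^2$. A \emph{test} is a pair $(\xi,t)\in\{+,-\}\times\{0,\dots,4\}$. The label \emph{passes} the test if $l^\xi\le t$. We build a matrix whose columns are labels and whose rows are tests.
\begin{itemize}
\item Each $u\in U'$ contributes $w+2$ columns. The first is $(0,1)$ and the last is $(1,0)$. Between them, coordinate $i$ gives $(2+u_i,4)$ if $i$ is odd, and $(4,2+u_i)$ if $i$ is even.
\item The first row is $(+,0)$ and the last row is $(-,0)$. Between them, each $v\in V'$ contributes $w+2$ rows. Coordinate $i$ gives $(+,3-v_i)$ if $i$ is odd, and $(-,3-v_i)$ if $i$ is even. Two copies of $(+,1)$ follow.
\end{itemize}
A \emph{crossing} is a walk of passing cells from the first row to the last row.

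\begin{lemma}\label{lem:cross}
A crossing exists if and only if $U'\times V'$ contains an orthogonal pair. In that case there is a crossing without horizontal steps, all of whose diagonal steps start in cells $(x,y)$ with $x\equiv y\pmod2$.
\end{lemma}
\begin{proof}
A crossing starts at a label $(0,1)$ and ends at a label $(1,0)$. So it visits all $w$ coordinate columns of some $u$. A coordinate column passes only coordinate rows, and only those whose coordinate has the same parity. Hence all steps within these columns are diagonal. The walk thus uses $w$ consecutive coordinate rows, which are those of a single $v$. Then $2+u_i\le3-v_i$ for all $i$, that is, $u\cdot v=0$.

Conversely, let $u\cdot v=0$. The label $(0,1)$ passes every row but the last, and $(1,0)$ passes every row but the first. Go up the first column of $u$ to the row before the rows of $v$. Take $w+1$ diagonal steps, and go up the last column of $u$. As $w$ is even, the diagonal steps begin in an odd column and an odd row.
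\end{proof}

For a label, write $X=(l^--l^+)/2$ and $Y=(l^++l^-)/2$. Reading $\xi$ as $\pm1$, we have $Y-\xi X=l^\xi$. Below, $C$ is a sufficiently large constant.

\begin{proof}[Proof of Theorem~\ref{thm:ov}(a)]
Let $\eta=C\eps$. Add the test $(+,4)$, which every label passes, as a new first row and a new last row. Map the label in column $x$, and each test, to
\[
p_x=\big((1+\eta Y)\,e(x\eta),\ \eta X\big),\qquad q=\big(0,\ 0,\ \xi(1-\eta t)\big).
\]
Then $\|p_x-q\|^2=2+2\eta(l^\xi-t)+O(\eta^2)$. The two corners of the extended matrix are joined by a walk of passing cells exactly if a crossing exists. So $D^2\le2+O(\eta^2)$ if there is an orthogonal pair, and $D^2\ge2+2\eta-O(\eta^2)$ otherwise. A value query separates these cases. Lemma~\ref{lem:wind} with $\theta=\eta$ allows $\Theta(c/\eps)$ columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ov}(b)]
Let $\eta=C\eps^{1/3}$. Each vertex is either \emph{low}, with height $0$, or \emph{high}, with height $3$. The labels and tests of the matrix give the low vertices of $P$ and $Q$. We insert high vertices as follows.
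\begin{itemize}
\item Between columns $x$ and $x+1$, use the label $(0,1)$ if $x$ is odd and $(1,0)$ if $x$ is even.
\item Between rows $y$ and $y+1$, use the test $(+,0)$ if $y$ is odd and $(-,0)$ if $y$ is even.
\item At both ends of $Q$, use the test $(+,4)$.
\end{itemize}
The $z$th vertex of $P$, with height $H$, and a vertex of $Q$, with height $H'$, are placed at
\[
p=\big(\eta^2X,\ \eta^2H+\eta^3Y,\ e(z\eta^2)\big),\qquad q=\big(\xi\eta,\ -1+\eta^2H'+\eta^3t,\ 0,\ 0\big).
\]
Lemma~\ref{lem:wind} with $\theta=\eta^2$ allows $\Theta(c/\eps^{2/3})$ columns. We have
\[
\|p-q\|^2=2+\eta^2+2\eta^2(H-H')+2\eta^3(l^\xi-t)+O(\eta^4).
\]
Call the pair \emph{near} if $H<H'$, or if $H=H'$ and the label passes the test. Otherwise call it \emph{far}. Far distances exceed near distances by a factor $1+\Omega(\eta^3)$, which a value query detects.

Suppose there is an orthogonal pair, and take the crossing from Lemma~\ref{lem:cross}. We move one curve at a time, by one edge, through near pairs. By convexity, the width is then at most the largest near distance. The first and last vertex of $Q$ are near every vertex of $P$, so we can reach the start of the crossing and finish from its end. For a vertical step, $Q$ advances by two edges. For a diagonal step, $Q$ advances to its high vertex, then $P$ advances by two edges, and then $Q$ advances again. The two high vertices are near because $x\equiv y\pmod 2$.

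Conversely, suppose a traversal has width less than every far distance. We use two facts. By convexity, each follows from the sign of the derivative at the start of the edge.
\begin{enumerate}
\item The distance to a low vertex $q$ of $Q$ increases along each edge of $P$, from its low end $p$ to its high end $p'$. Indeed, $\langle p-q,p'-p\rangle=3\eta^2+O(\eta^3)>0$.
\item The distance to a high vertex $p$ of $P$ increases along each edge of $Q$, from its high end $q$ to its low end $q'$. Indeed, if $\xi,\xi'$ are the signs of $q,q'$, then $\langle q-p,q'-q\rangle=(\xi\xi'-1)\eta^2+3\eta^2+O(\eta^3)>0$.
\end{enumerate}
For each row $y$, pick a moment at which $Q$ is at the corresponding low vertex. At that moment $P$ is not at a high vertex. Let $x(y)$ be the column of the low end of its current edge. Then $x(y)$ is nondecreasing in $y$, and the cell $(x(y),y)$ passes by the first fact.

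By the second fact, every high vertex between columns $x(y)$ and $x(y+1)$ passes the test of the high vertex between rows $y$ and $y+1$. Two consecutive high vertices of $P$ cannot both pass this test. So $x(y+1)\le x(y)+1$, and the cells $(x(y),y)$ form a crossing.
\end{proof}

For the remaining proofs, map $u\in U$ and $v\in V$ to the unit vectors
\[
\hat u=(u,\mathbf1-u,\mathbf0)/\sqrt w,\qquad \hat v=(v,\mathbf0,\mathbf1-v)/\sqrt w
\]
in $\R^{3w}$. They satisfy $\langle\hat u,\hat v\rangle=u\cdot v/w$.

\begin{proof}[Proof of Theorem~\ref{thm:ov}(c)]
Let $\eta=C\eps w$. By our assumption on $w$, we have $\eta\le1/w$. Let $U'=\{u^1,\dots,u^M\}$ and $z_x=(e(x\eta),-\eta\hat u^x)$. In $\R^{4+3w}$, the curve $P$ has the vertices
\[
(0,-1,z_1),\ (-6,0,z_1),\ (0,0,z_1),\ (0,0,z_2),\ \dots,\ (0,0,z_M),\ (6,0,z_M),\ (0,-1,z_M).
\]
Lemma~\ref{lem:wind} allows $M=\Theta(c/(\eps w))$. For each $v\in V'$, the curve $Q$ visits
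\[
o^-=(-3,0,0,0,\mathbf0),\qquad q_v=(0,-4,0,0,3\hat v),\qquad o^+=(3,0,0,0,\mathbf0).
\]

Suppose $u^x\cdot v=0$. Let $P$ wait at its first vertex until $Q$ reaches the copy of $o^-$ before $q_v$. Then move $P$ to $(0,0,z_x)$, move $Q$ through $q_v$ to $o^+$, move $P$ to its end, and move $Q$ to its end. Every pair of vertices encountered has squared distance at most $26+\eta^2\le26+\eta/w$. By convexity, this also bounds the squared width.

Suppose there is no orthogonal pair, and consider a traversal of width less than $6$. The first coordinate of $Q$ is negative when $P$ is at $(-6,0,z_1)$, and positive when $P$ is at $(6,0,z_M)$. It can pass from negative to positive only at a vertex $q_v$. At that moment the position of $P$ has the form $(\alpha,0,\bar e,-\eta\bar u)$. Here $\|\bar e\|^2\ge1-\eta^2/4$, and $\bar u$ is a convex combination of the $\hat u^x$, so $\langle\bar u,\hat v\rangle\ge1/w$. The squared distance is at least
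\[
16+(1-\eta^2/4)+9+6\eta/w\ge26+5\eta/w.
\]
This bound holds trivially for traversals of width at least $6$. Since $\eta/w=C\eps$, a value query separates the two cases.
\end{proof}

Finally, continuous queries cannot have a running time that is independent of $n$ and polynomial in the other parameters.

\begin{proposition}\label{prop:cont}
Assume OVH and let $\delta>0$. No data structure with polynomial preprocessing time for $3$-packed curves in Euclidean $\R^d$ approximates the continuous Fr\'echet distance to a query segment within a factor $1\pm\eps$ in $n^{1-\delta}(d/\eps)^{O(1)}$ time.
\end{proposition}
\begin{proof}
For vectors $u^1,\dots,u^n$, let $p_x=(2x,\hat u^x)$. The first coordinate of $P$ increases at rate at least $1/\sqrt2$ per unit of length, so $P$ is $3$-packed. Let $Q$ be the segment from $(2,\hat v)$ to $(2n,\hat v)$.

The vertex $p_x$ is at distance $\|\hat u^x-\hat v\|$ from $Q$. Matching points with equal first coordinates then shows that the Fr\'echet distance is exactly $\max_x\|\hat u^x-\hat v\|$. Its square is $2$ if some $u^x$ is orthogonal to $v$, and at most $2-2/w$ otherwise. So $\eps=\Theta(1/w)$ separates the cases.

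Split $U$ into groups of size $n=\lceil N^\zeta\rceil$ for a small constant $\zeta>0$, and query each group with each $v\in V$. This takes $(N^{3/2}+N^{2-\zeta\delta})w^{O(1)}$ time, which contradicts OVH.
\end{proof}

\end{document}
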